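\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mCP}{\mathbb{CP}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[The Weyl group bound for polar actions]
{A short proof of the Weyl group bound for the equivariant LS-category of polar actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Hurder and T\"oben that the equivariant LS-category of a proper polar action is at most that of its generalized Weyl group acting on a section. The structure theory of polar representations is replaced by the fact that a shortest path has no corners.
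\end{abstract}
\maketitle

\section{Introduction}

The equivariant Lusternik-Schnirelmann category $\cat_G(M)$ counts the invariant open sets needed to cover a $G$-space $M$, when each of them has to deform equivariantly into one orbit (see Definition~\ref{def:cat}). For compact groups it goes back to Fadell \cite{fadell} and Marzantowicz \cite{marzantowicz}. Colman \cite{colman} investigated it for finite groups, and Ayala, Lasheras and Quintero \cite{ayala} for proper actions.

Hurder and T\"oben \cite[Theorem 6.1]{hurdertoeben} proved that $\cat_G(M)\leq\cat_W(\Sigma)$ for every proper polar action with section $\Sigma$ and generalized Weyl group $W$. They extend a $W$-homotopy from $\Sigma$ to a blow-up of $M$ inside a Grassmann bundle, and then push it down to $M$. The difficulty is to show that the $G$-isotropy group of a point fixes the whole path of that point under the homotopy. For this they use the slice theorem for polar actions \cite{palaisterng}, Dadok's classification \cite{dadok}, Kostant's convexity theorem \cite{kostant}, and a further argument for disconnected isotropy groups. Grove and Ziller \cite[section~2]{groveziller} obtain the closely related statement that the $G$-isotropy is constant on each component of a $W$-orbit type, again by way of the polar slice representation.

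In this paper we prove the theorem, in the same generality, without the blow-up and without slice representations. The idea is the following. A short geodesic segment in $\Sigma$ with midpoint $x$ that is fixed by $W_x$ realizes the distance between the $W$-orbits of its endpoints. It therefore realizes the distance between their $G$-orbits. If some element of $G_x$ moved one half of the segment, we would get a shortest path with a corner.

Two known ideas enter here. One is the equality of orbit distances in $\Sigma$ and in $M$; see Magata \cite[Theorem 3.1]{magata}, Grove and Ziller \cite[Proposition 1.3]{groveziller} and Gorodski \cite[section~1.2]{gorodski}. The other is the corner argument from Kleiner's isotropy lemma \cite{kleiner} (see also \cite[Lemma 2.1]{galazguijarro}), which Grove and Ziller also use to describe the strata of an orbit space. Our contribution is the observation that these two suffice, and we give both arguments in full.

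Section~\ref{sec:polar} recalls the definitions and the basic properties of sections. In section~\ref{sec:weyl} we compare the orbits of $W$ and $G$. Section~\ref{sec:upper} contains the proof of the theorem, and section~\ref{sec:examples} illustrates it with two examples.

\section{Polar actions}\label{sec:polar}

\begin{dfn}\label{def:cat}
Let $V$ be an invariant open subset of a $G$-space $M$. A {\it $G$-homotopy} of $V$ is a continuous map $H:V\times[0,1]\to M$ such that every $H_t=H(\cdot,t)$ is equivariant and $H_0$ is the inclusion. We call $V$ {\it $G$-categorical} if $H$ can be chosen with $H_1(V)$ inside one orbit. The {\it equivariant category} $\cat_G(M)$ is the smallest size of a cover of $M$ by such sets, and is $\infty$ if no finite cover exists.
\end{dfn}

From now on a Lie group $G$ acts smoothly, properly and isometrically on a complete connected Riemannian manifold $M$. The group need not be compact or connected. Properness means that a sequence $g_j$ in $G$ has a convergent subsequence whenever $p_j$ and $g_jp_j$ converge in $M$. In particular the orbits are closed embedded submanifolds. We write $\nu_p$ for the normal space of $Gp$ at $p$, and call $p$ {\it regular} if $Gp$ has maximal dimension.

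\begin{dfn}
A {\it section} is an isometric immersion $i:\Sigma\to M$ of a complete connected manifold such that $G\cdot i(\Sigma)=M$ and $i_*T_x\Sigma\subset\nu_{i(x)}$ for all $x\in\Sigma$. The action is {\it polar} if it has a section.
\end{dfn}

Fix a section, and let $\Sigma_0$ be the set of $x\in\Sigma$ for which $i(x)$ is regular. We use the same basic facts from which \cite{hurdertoeben} starts: {\it $\dim\Sigma$ is the codimension of a regular orbit, $\Sigma_0$ is dense in $\Sigma$, and $i$ is totally geodesic.} They go back to \cite{szenthe,palaisterng}; for proofs see \cite[Proposition 1.3]{groveziller} and \cite{lorenzosolonenko}. With the Hopf-Rinow theorem they give
\begin{equation}\label{eq:regular}
i_*T_x\Sigma=\nu_{i(x)}\quad\mbox{and}\quad i(\Sigma)=\exp(\nu_{i(x)})\qquad\mbox{for all } x\in\Sigma_0 .
\end{equation}

\begin{rem}
We follow the convention of \cite{hurdertoeben,groveziller} that $i$ does not factor through a nontrivial covering, which means that $i$ is injective on $\Sigma_0$. We do not assume that $i(\Sigma)$ is closed or that $i$ is injective elsewhere; see \cite{wiesendorf} for sections with self-intersections.
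\end{rem}

\section{Weyl group and distances between orbits}\label{sec:weyl}

\begin{dfn}
Let $N$ be the group of all $g\in G$ that map $i(\Sigma)$ onto itself, and $Z$ the subgroup fixing $i(\Sigma)$ pointwise. The {\it generalized Weyl group} is $W=N/Z$. It acts on $\Sigma$ by the isometries determined by $i(nx)=n\,i(x)$ for $n\in N$ (see \cite[Proposition 1.3]{groveziller}).
\end{dfn}

We write $d_\Sigma$ and $d_M$ for the Riemannian distances of $\Sigma$ and $M$, and $W_x$ for the stabilizer of a point $x\in\Sigma$.

\begin{lem}\label{lem:discrete}
For each $x\in\Sigma$ there is $\delta>0$ such that $d_\Sigma(x,wx)\geq\delta$ for all $w\in W\setminus W_x$. In particular $Wx$ is closed.
\end{lem}
\begin{proof}
Near $i(x)$ the orbit $Gi(x)$ is the zero set of a submersion $f$. Since $i_*T_x\Sigma$ is orthogonal to $\ker df$, the map $f\circ i$ is an immersion at $x$, hence injective on a ball of some radius $\delta$ about $x$. It vanishes at all points of $Wx$ in this ball, so $x$ is the only one. As $W$ acts by isometries, any two distinct points of $Wx$ are then at least $\delta$ apart.
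\end{proof}

The proof of the next lemma is the density argument of \cite[Theorem 3.1]{magata}.

\begin{lem}\label{lem:distance}
For all $x,y\in\Sigma$ we have
\begin{equation}\label{eq:distance}
d_\Sigma(x,Wy)\leq d_M(i(x),Gi(y)).
\end{equation}
In particular, $Gi(x)=Gi(y)$ implies $Wx=Wy$.
\end{lem}
\begin{proof}
Both sides of (\ref{eq:distance}) are $1$-Lipschitz in $x$ and in $y$, so we may assume $x,y\in\Sigma_0$. Take a shortest geodesic from $i(x)$ to the closed set $Gi(y)$. All points of $Gi(x)$ have the same distance from $Gi(y)$, so by the first variation formula its initial vector lies in $\nu_{i(x)}=i_*T_x\Sigma$. It is therefore the image of a geodesic of the same length in $\Sigma$, running from $x$ to a point $z$ with $i(z)=g\,i(y)$ for some $g\in G$. Now $y,z\in\Sigma_0$, and (\ref{eq:regular}) gives
$$
g\,i(\Sigma)=g\exp(\nu_{i(y)})=\exp(\nu_{i(z)})=i(\Sigma).
$$
Thus $g\in N$, and $z=gy$ because $i$ is injective on $\Sigma_0$. This proves (\ref{eq:distance}). The last claim follows since $Wy$ is closed.
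\end{proof}

\section{Category for polar actions}\label{sec:upper}

We now prove the bound, together with the extension property for homotopies that is needed in its applications.

\begin{thm}[Hurder and T\"oben]\label{thm:main}
For every proper polar action of a Lie group $G$ on $M$, with section $i:\Sigma\to M$ and generalized Weyl group $W$,
$$
\cat_G(M)\leq\cat_W(\Sigma).
$$
More precisely, if $h$ is a $W$-homotopy of an invariant open set $U\subset\Sigma$, then $V=G\cdot i(U)$ is open in $M$, and
\begin{equation}\label{eq:extension}
H_t(g\,i(x))=g\,i(h_t(x)),\qquad g\in G,\ x\in U,
\end{equation}
defines a $G$-homotopy of $V$.
\end{thm}
\begin{proof}
We first check that $H$ is well defined. Suppose $g\,i(x)=g'i(x')$ with $x,x'\in U$. By Lemma~\ref{lem:distance} we have $x'=nx$ for some $n\in N$, so $k=g^{-1}g'n$ fixes $i(x)$. The path $h_t(x)$ starts at $x$, and it stays in $\Fix(W_x)$ by equivariance. Proposition~\ref{prop:fix} below shows that $k$ fixes $i(h_t(x))$ for all $t$. Hence
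$$
g'i(h_t(x'))=g'n\,i(h_t(x))=gk\,i(h_t(x))=g\,i(h_t(x)).
$$
By (\ref{eq:extension}) each $H_t$ is equivariant, and $H_0$ is the inclusion.

Next we show that $V$ is open and $H$ is continuous. Let $(p_j,t_j)\to(p,t)$ in $M\times[0,1]$, where $p\in Gi(x)$ and $x\in U$. Write $p_j=g_j\,i(x_j)$ with $x_j\in\Sigma$. Then
$$
d_\Sigma(x,Wx_j)\leq d_M(i(x),Gp_j)\leq d_M(p,p_j)\to0
$$
by Lemma~\ref{lem:distance}. After moving $x_j$ within its $W$-orbit and changing $g_j$ accordingly, we have $x_j\to x$. For large $j$ this gives $x_j\in U$ and $p_j\in V$, so $V$ is open. By properness, every subsequence of $g_j$ has a further subsequence converging to some $g$, and then $g\,i(x)=p$. Along it,
$$
H(p_j,t_j)=g_j\,i(h(x_j,t_j))\to g\,i(h(x,t))=H(p,t).
$$
So $H$ is continuous.

Finally, $h_1(U)\subset Wy$ implies $H_1(V)\subset Gi(y)$. Since $G\cdot i(\Sigma)=M$, a cover of $\Sigma$ by $m$ sets that are $W$-categorical yields a cover of $M$ by $m$ sets that are $G$-categorical.
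\end{proof}

We still owe the statement on isotropy groups. It depends only on the two lemmas of section~\ref{sec:weyl}.

\begin{prop}\label{prop:fix}
Let $x\in\Sigma$, and let $F$ be the connected component of $\Fix(W_x)\subset\Sigma$ containing $x$. Then $G_{i(x)}$ fixes $i(F)$ pointwise.
\end{prop}
\begin{proof}
Each component of the common fixed point set of a family of isometries is a closed totally geodesic submanifold \cite[Chapter II, Theorem 5.1]{kobayashi}. So $F$ is complete, and each of its points other than $x$ lies on a unit speed geodesic $c:\mR\to F$ with $c(0)=x$. Put $\gamma=i\circ c$ and let $g\in G_{i(x)}$. We have to show $g\gamma=\gamma$.

Take $\delta$ from Lemma~\ref{lem:discrete}, and choose $0<r\leq\delta/4$ so small that $c|_{[-r,r]}$ is minimizing in $\Sigma$. Then
$$
d_\Sigma(c(-r),w\,c(r))\geq 2r\qquad\mbox{for all } w\in W.
$$
Indeed, for $w\in W_x$ we have $w\,c(r)=c(r)$, and for any other $w$ the left side is at least $d_\Sigma(x,wx)-2r\geq2r$. Lemma~\ref{lem:distance} now gives
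$$
d_M(\gamma(-r),g\gamma(r))\geq2r .
$$
The path $\gamma|_{[-r,0]}$ followed by $g\gamma|_{[0,r]}$ joins these two points and has length $2r$. It is therefore a shortest path, and has no corner at $i(x)$. So the geodesics $\gamma$ and $g\gamma$ have the same velocity at time $0$, and they coincide.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{The action of $U(n)$ on $\mCP^n$}
In Proposition~\ref{prop:fix} the component $F$ cannot be replaced by all of $\Fix(W_x)$. Let $G=U(n)$, $n\geq2$, act on the last $n$ homogeneous coordinates of $\mCP^n$. The circle of real points $[a:b:0:\ldots:0]$ is a section, and $W$ is generated by $b\mapsto-b$. Both $x=[1:0:\ldots:0]$ and $y=[0:1:0:\ldots:0]$ are fixed by $W$, but $G_x=U(n)$ and $G_y=U(1)\times U(n-1)$. Thus the constant $W$-map with value $y$ has no $G$-equivariant extension, and it matters in Theorem~\ref{thm:main} that $h_0$ is the inclusion.

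\subsection{The LS-category of $SU(n)$}
We recall how Theorem~\ref{thm:main} gives Singhof's theorem $\cat(SU(n))=n$ \cite{singhof}, following \cite[section~7]{hurdertoeben} with a slightly different cover. For the conjugation action of $SU(n)$ the diagonal torus $T$ is a section, and $W$ permutes the entries. Consider the convex set and the map
\begin{gather*}
\Omega=\{\theta\in\mR^n\mid \textstyle\sum_j\theta_j=0,\ |\theta_j-\theta_l|<1\mbox{ for all }j,l\},\\
E(\theta)=\diag(e^{2\pi\sqrt{-1}\theta_1},\ldots,e^{2\pi\sqrt{-1}\theta_n}).
\end{gather*}
A nonzero integer vector with sum zero has two entries that differ by at least $2$. Hence $E$ is injective on $\Omega$, and maps it diffeomorphically onto an open subset of $T$. With $\zeta=e^{2\pi\sqrt{-1}/n}$, the sets $U_k=\zeta^kE(\Omega)$, $0\leq k<n$, cover $T$: write a point as $E(\phi)$ with $\phi\in[0,1)^n$, and take $k=\sum_j\phi_j$ and $\theta_j=\phi_j-k/n$.

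Scaling $\theta$ to $0$ contracts $U_k$ equivariantly to the central element $\zeta^kI$, whose conjugacy class is a point. By Theorem~\ref{thm:main}, $SU(n)$ is covered by $n$ open sets that contract to points. The cuplength of $SU(n)$ is $n-1$, so fewer sets do not suffice.

\end{document}
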